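\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wv}{\widehat{v}}
\DeclareMathOperator{\Ass}{Ass}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title{Asymptotic resurgence via finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DiPasquale, Francisco, Mermin, and Schweig expressed the asymptotic resurgence of an ideal in a polynomial ring in terms of its Rees valuations. Earlier proofs of their formula quote either the finiteness of the normalized Rees algebra or the Brian\c{c}on--Skoda theorem. We give a short and complete proof, over every field, that quotes neither. It rests on the identity $f(x)^q=f(x^q)$ over a finite field, and it reaches all other fields by reducing one linear functional modulo a maximal ideal.
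\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $I$ be a nonzero proper ideal of $S=\kk[x_1,\ldots,x_n]$, where $\kk$ is any field. Each ordinary power $I^s$ lies in the symbolic power $I^{(s)}=\bigcap_{P\in\Ass(I)}(I^sS_P\cap S)$, and the containment problem asks for inclusions in the other direction. Swanson~\cite{S00} proved that $I^{(s)}\subseteq I^r$ once $s/r$ is large enough. By work of Ein, Lazarsfeld, and Smith~\cite{ELS01} and of Hochster and Huneke~\cite{HH02}, the big height of $I$ is always large enough. The actual threshold is measured by the resurgence of Bocci and Harbourne~\cite{BH10} and the asymptotic resurgence of Guardo, Harbourne, and Van Tuyl~\cite{GHV13}, which are respectively
\[
\rho(I)=\sup\left\{\frac{s}{r}: I^{(s)}\not\subseteq I^r\right\},\qquad
\rho_a(I)=\sup\left\{\frac{s}{r}: I^{(st)}\not\subseteq I^{rt}\text{ for all }t\gg0\right\}.
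\]

DiPasquale, Francisco, Mermin, and Schweig attach to a discrete valuation $v$ the \emph{skew Waldschmidt constant} $\wv(I)=\lim_{s\to\infty} v(I^{(s)})/s$. Their main theorem \cite[Theorem~4.10]{DFMS19} states that
\[
\rho_a(I)=\max_i\frac{v_i(I)}{\wv_i(I)}=\sup_{v(I)>0}\frac{v(I)}{\wv(I)},
\]
where $v_1,\ldots,v_k$ are the Rees valuations of $I$. The difficulty in proving this is that valuations detect containment in the integral closure $\overline{I^r}$, whereas $\rho_a(I)$ concerns $I^r$ itself. The difference matters even for monomial ideals.

\begin{example}\label{ex:fano}
Let $I$ be generated by the seven squarefree cubics given by the lines of the Fano plane, and let $w$ be the product of the seven variables. By \cite[Example~3.1]{DFMS19}, $w\in I^{(3)}$ and $\rho_a(I)=\frac97<\frac32$. As the valuations predict, $w$ lies in $\overline{I^2}$: its cube is the product of all the generators. But any two lines meet, so $w\notin I^2$.
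\end{example}

The proofs we know of all close this gap by quoting a substantial theorem. The original one uses the finiteness of the normalization of the Rees algebra, together with a lemma on sequences of containments. H\`a, Kumar, Nguyen, and Nguyen~\cite{HKNN23} extend the formula to graded families, with that finiteness as a hypothesis. The Brian\c{c}on--Skoda theorem can be used instead, as noted in \cite[Remark~4.3]{DFMS19} and exploited by DiPasquale and Drabkin~\cite{DD21}. The shortest derivation we know takes this route. It is due to Bisui, H\`a, and Mahato \cite[end of Section~4]{BHM26}, who treat radical ideals in regular domains and quote the theorem from Lipman and Sathaye~\cite{LS81}.

In this paper we close the gap directly. Asymptotic resurgence does not notice a bounded shift of exponents, so it is enough to know that $\overline{I^{r+\ell}}\subseteq I^r$, where $\ell$ is the number of generators of $I$. This is one step weaker than the Brian\c{c}on--Skoda containment. Over a finite field it follows by comparing the terms of two polynomials. Over any other field, a counterexample would be witnessed by an integral equation and a linear functional, and both can be reduced to a finite field. Apart from the facts that define $\wv$ and the $v_i$, the only theorem we use to prove the formula is that a finitely generated ring has finite residue fields. Even the existence of the $v_i$ follows quickly from the same containment (Remark~\ref{r:rees}).

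The ingredients are not ours. The use of Frobenius and the pigeonhole principle comes from Hochster and Huneke's proof of the Brian\c{c}on--Skoda theorem \cite[Section~5]{HH90}, which Schoutens~\cite{Sch03} carried to characteristic zero by ultraproducts. That a splitting of Frobenius suffices when the exponent is raised by one is also known; see \cite{WZ25,MMRS25}. Specialization to finite fields is a classical device~\cite{Ser09}, and the final estimates with valuations are those of~\cite{DFMS19,HKNN23,BHM26}. What we contribute is a simpler \emph{complete} proof of the formula, with no normalization theorem, tight closure, flatness of Frobenius, generic freeness, or ultraproducts behind it. For a reader who takes Brian\c{c}on--Skoda for granted, the derivation in~\cite{BHM26} is as short as ours.

Section~\ref{s:finite} treats finite fields, where the idea is easiest to see. Section~\ref{s:main} passes to arbitrary fields and proves the main theorem.

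\section{Integral closures of powers over a finite field}\label{s:finite}

We first fix notation, which applies over any field.

\begin{notation}\label{n:basic}
Write $I=(g_1,\ldots,g_\ell)$. For $\beta\in\N^\ell$ put $g^\beta=\prod g_i^{\beta_i}$ and $|\beta|=\sum\beta_i$, so that $I^r$ is generated by the $g^\beta$ with $|\beta|=r$. Set $I^r=S$ for $r\le0$. By definition, a polynomial $f$ lies in $\overline{I^e}$ if for some $m\ge 1$ it satisfies an equation
\begin{equation}\label{eq:integral}
f^m=a_1f^{m-1}+a_2f^{m-2}+\cdots+a_m\qquad\text{with } a_j\in I^{je}.
\end{equation}
\end{notation}

In the following lemma the $g_i$ are arbitrary, and may be zero or generate the unit ideal.

\begin{lemma}\label{l:finite}
If $\kk$ is finite, then $\overline{I^{r+\ell}}\subseteq I^r$ for every $r\ge1$.
\end{lemma}

\begin{proof}
Put $e=r+\ell$ and let $f$ satisfy~\eqref{eq:integral}. Then $f^N\in I^{(N-m)e}$ for all $N\ge0$. This is trivial for $N\le m$, and for $N>m$ it follows by induction after multiplying~\eqref{eq:integral} by $f^{N-m}$. Let $q\ge me$ be a power of $|\kk|$. Since $(q-m)e\ge q(e-1)$, we get $f^q\in I^{q(e-1)}$.

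If $\gamma\in\N^\ell$ has $|\gamma|=q(e-1)$, then $\sum_i\lfloor\gamma_i/q\rfloor>e-1-\ell=r-1$. So $g^\gamma$ is a multiple of $(g^\beta)^q$ for some $\beta$ with $|\beta|=r$. Every $h\in S$ satisfies $h^q=h(x^q)$, where $x^q=(x_1^q,\ldots,x_n^q)$. Hence there are $h_\beta\in S$ with
\[
f(x^q)=\sum_{|\beta|=r}h_\beta(x)\,g^\beta(x^q).
\]
On both sides, keep only the terms in which every exponent is divisible by $q$. The terms of this kind in $h_\beta$ add up to $h'_\beta(x^q)$ for some $h'_\beta\in S$, and the other terms of $h_\beta$ contribute nothing. Thus $f(x^q)=\sum h'_\beta(x^q)\,g^\beta(x^q)$, and so $f=\sum h'_\beta g^\beta\in I^r$.
\end{proof}

\section{Asymptotic resurgence over an arbitrary field}\label{s:main}

From now on $\kk$ is any field. We use the Nullstellensatz over $\ZZ$: if $A$ is a finitely generated $\ZZ$-algebra and $\m$ is a maximal ideal of $A$, then $A/\m$ is finite \cite[Theorem~4.19]{E95}.

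\begin{proposition}\label{p:anyfield}
Over any field, $\overline{I^{r+\ell}}\subseteq I^r$ for every $r\ge1$.
\end{proposition}

\begin{proof}
Suppose that $f$ satisfies~\eqref{eq:integral} with $e=r+\ell$, but $f\notin I^r$. Choose a $\kk$-linear map $\lambda\colon S\to\kk$ such that
\begin{equation}\label{eq:witness}
\lambda(f)=1,\qquad \lambda(x^\alpha g^\beta)=0\quad\text{for all }\alpha\in\N^n\text{ and }|\beta|=r,
\end{equation}
and such that the values $\lambda(x^\alpha)$ lie in a finitely generated subring of $\kk$. If $I$ is homogeneous, as in~\cite{DFMS19}, take $\lambda$ to be zero outside one degree in which the component of $f$ is not in $I^r$. For general $I$, divide by a monic Gr\"obner basis of $I^r$, fix a monomial occurring in the remainder of $f$, and let $\lambda(h)$ be its coefficient in the remainder of $h$, scaled so that $\lambda(f)=1$. The $\lambda(x^\alpha)$ then lie in the ring generated by the scaling factor and the coefficients of the basis.

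Write $a_j=\sum_{|\gamma|=je}b_{j\gamma}\,g^\gamma$ with $b_{j\gamma}\in S$. Let $A\subseteq\kk$ be a finitely generated subring containing all the $\lambda(x^\alpha)$ and the coefficients of $f$, the $g_i$, and the $b_{j\gamma}$. Reduce these data modulo a maximal ideal of $A$. Over the finite residue field $\FF$, equation~\eqref{eq:integral} shows that the image of $f$ is integral over $J^{r+\ell}$, where $J\subseteq\FF[x_1,\ldots,x_n]$ is generated by the images of the $g_i$. The equations~\eqref{eq:witness} show that it is not in $J^r$. This contradicts Lemma~\ref{l:finite}.
\end{proof}

We now recall the terms appearing in the main theorem. By a \emph{valuation} we mean a $\ZZ$-valued valuation $v$ of the fraction field of $S$ that is nonnegative on $S$. For a nonzero ideal $J$, let $v(J)$ be the least value of $v$ on $J$; then $v(JJ')=v(J)+v(J')$. We say that $v$ is \emph{supported on $I$} if $v(I)>0$. Since $I^{(s)}I^{(s')}\subseteq I^{(s+s')}$, the sequence $v(I^{(s)})$ is subadditive, and Fekete's lemma gives
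\begin{equation}\label{eq:fekete}
\wv(I)=\lim_{s\to\infty}\frac{v(I^{(s)})}{s}=\inf_{s\ge1}\frac{v(I^{(s)})}{s}.
\end{equation}
We read $v(I)/\wv(I)$ as $\infty$ if $v(I)>0=\wv(I)$, although this never happens (Remark~\ref{r:positive}).

The \emph{Rees valuations} of $I$ \cite[Definition~10.1.1]{SH06} form a minimal finite family $v_1,\ldots,v_k$ such that, for all $f\in S$ and $e\ge1$,
\begin{equation}\label{eq:rees}
f\in\overline{I^e}\iff v_i(f)\ge e\,v_i(I)\ \text{ for } i=1,\ldots,k.
\end{equation}
By minimality, each $v_i$ is supported on $I$.

\begin{theorem}[{\cite[Theorem~4.10]{DFMS19}}]\label{t:main}
Let $I\subset S$ be a nonzero proper ideal with Rees valuations $v_1,\ldots,v_k$. Then
\[
\rho_a(I)=\max_i\frac{v_i(I)}{\wv_i(I)}=\sup_v\frac{v(I)}{\wv(I)},
\]
where $v$ runs over all valuations supported on $I$.
\end{theorem}

\begin{proof}
Let $v$ be supported on $I$, and suppose $s/r<v(I)/\wv(I)$. Since $v(I^{(st)})/t$ tends to $s\,\wv(I)<r\,v(I)$, we have
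\begin{equation}\label{eq:lower}
v(I^{(st)})<rt\,v(I)=v(I^{rt})\qquad\text{for all }t\gg0.
\end{equation}
So $I^{(st)}\not\subseteq I^{rt}$ for all $t\gg0$. Thus the supremum is at most $\rho_a(I)$.

It remains to show that $\rho_a(I)$ is at most the maximum, which we call $M$ and may assume finite. If $s\ge Me$, then \eqref{eq:fekete} gives $v_i(I^{(s)})\ge s\,\wv_i(I)\ge e\,v_i(I)$ for every $i$. By~\eqref{eq:rees},
\begin{equation}\label{eq:upper}
I^{(s)}\subseteq\overline{I^e}\qquad\text{whenever } s\ge Me.
\end{equation}
Now let $s/r>M$. For all large $t$ we have $st\ge M(rt+\ell)$, so \eqref{eq:upper} and Proposition~\ref{p:anyfield} give
\[
I^{(st)}\subseteq\overline{I^{rt+\ell}}\subseteq I^{rt}.
\]
Hence $\rho_a(I)\le M$.
\end{proof}

The description of $\rho_a(I)$ by integral closures, which is an intermediate step in~\cite{DFMS19}, can be read off from the same proof.

\begin{corollary}[{\cite[Corollary~4.14]{DFMS19}}]\label{c:closure}
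For every nonzero proper ideal $I\subset S$,
\[
\rho_a(I)=\sup\left\{\frac{s}{r}: I^{(st)}\not\subseteq\overline{I^{rt}}\text{ for all }t\gg0\right\}
=\sup\left\{\frac{s}{r}: I^{(s)}\not\subseteq\overline{I^r}\right\}.
\]
In particular, $\rho_a(I)=\rho(I)$ if all powers of $I$ are integrally closed.
\end{corollary}

\begin{proof}
By \eqref{eq:lower}, applied to the $v_i$, and by~\eqref{eq:rees}, the first supremum is at least $M=\rho_a(I)$. It is clearly at most the second, and the second is at most $M$ by~\eqref{eq:upper}.
\end{proof}

We close with two remarks on the terms in Theorem~\ref{t:main}. Neither was used in its proof.

\begin{remark}\label{r:positive}
In \cite[Lemma~4.8]{DFMS19}, Swanson's theorem is used to show that $\wv(I)>0$ when $v$ is supported on $I$. An older result of Nagata \cite[(38.3)]{N62} is enough: if $P$ is a prime of a regular local ring $(R,\m)$, then $P^sR_P\cap R\subseteq\m^s$. Indeed, the prime $Q=\{f\in S: v(f)>0\}$ contains a minimal prime $P$ of $I$, so $I^{(s)}\subseteq P^sS_P\cap S\subseteq Q^sS_Q$. Hence $v(I^{(s)})\ge s$ and $\wv(I)\ge1$.
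\end{remark}

\begin{remark}\label{r:rees}
The statement of Theorem~\ref{t:main} presupposes that Rees valuations exist. With Proposition~\ref{p:anyfield} in hand, Rees's construction of them needs no further finiteness theorem. Let $u$ be a variable and $R=\bigoplus_{e\in\ZZ}I^eu^{-e}$, whose normalization is $\overline R=\bigoplus_{e\in\ZZ}\overline{I^e}u^{-e}$ \cite[Section~5.2]{SH06}. The proposition says that $u^\ell\overline R\subseteq R$. So $\overline R$ is a Noetherian normal domain, and is therefore the intersection of the discrete valuation rings at its primes of height one. Let $w_i$ run over the valuations of the finitely many such primes that contain $u$. Since $I\subseteq u\overline R$, we have $w_i(I)\ge w_i(u)$. Thus if $f\in S$ and $w_i(f)\ge e\,w_i(I)$ for all $i$, then $fu^{-e}\in\overline R$, that is, $f\in\overline{I^e}$. The converse holds for every valuation by~\eqref{eq:integral}. Restricting the $w_i$ to the fraction field of $S$ and discarding any redundant ones gives the family in~\eqref{eq:rees}.
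\end{remark}

\end{document}
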